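# A hand proof of the Buratti–Horak–Rosa conjecture for lengths in {1,2,3,4} or {1,4,5}

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The *length* of an edge $ij$ of the complete graph on $\mathbb Z_v$ is $\min(|i-j|,\,v-|i-j|)$. A multiset $L$ of $v-1$ integers from $\{1,\dots,\lfloor v/2\rfloor\}$ is *realizable* if it is the multiset of lengths of a Hamiltonian path. It is *admissible* if, for each divisor $\delta$ of $v$, at least $\delta-1$ of its elements are not multiples of $\delta$. Admissibility is necessary, because the path meets every residue class modulo $\delta$. The Buratti–Horak–Rosa conjecture says that it is sufficient.

We prove the following, where exponents denote multiplicities.

**Theorem 1.** Every admissible multiset with underlying set contained in $\{1,2,3,4\}$ or in $\{1,4,5\}$ is realizable.

**Theorem 2.** Let $x\ge2$. Every admissible multiset $\{1^a,x^b,(2x)^c\}$ with $a\ge x-2$ and $b\ge 2x+c/2$ is realizable.

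**Previous work.** Theorem 1 is due to Ollis, Pasotti, Pellegrini and Schmitt [9]. Their proof grows about 250 tabulated paths, mostly found by computer. It also uses earlier results on two lengths [6], on $\{1,2,3\}$ [4], on $\{1,2,4\}$ [10], and on $\{1,2,3,4\}$ with at least two 1's [8].

The paper [9] also proves the conclusion of Theorem 2 for even $c$ and $b\ge5x-2+c/2$, and for $x=3$, odd $c$ and $b\ge18+(c-1)/2$.

Later computations settled all sets of three lengths at most 7 [5] and all $v\le37$ [7]. Ağırseven and Ollis [1, 2] give constructions when there are enough 1's, including $\{1^a,x^b,(x+1)^c\}$ for $a\ge x+1$ and families with lengths $\{1,x,tx\}$. I know of no earlier proof of Theorem 1 that avoids the large tables.

**What is new.** We lay down the edges from left to right, essentially sorted by length. The lengths and degrees are then automatically right, and cycles are detected by rotating a queue of at most five symbols. About thirty short words, most covering many residue classes, replace both the tables and the results of [4, 8, 10].

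Theorem 2 has a separate half-page proof. It removes the parity hypothesis of [9] and lowers the bound on $b$.

We quote only one result, which [9] also uses.

**Two-length theorem** (Horak and Rosa [6]). Every admissible multiset with at most two distinct elements is realizable.

This also covers the degenerate cases $x=1$, and $x=3$ with $a=0$, of the statements in [9].

**Credit for ideas.** Lemma 1(b) is a form of the growth operation of [9]. The queue is borrowed from the mathematics of juggling [3], and the bookkeeping of strands is that of Brauer diagrams. Section 5 uses the standard column traversals (see [1]) and a three-step replacement from [9].

## 2. Words and queues

A *move* from width $w$ to width $w'$, with *shift* $s$, is a graph on the integers $0,\dots,s+w'-1$ in which the degree of each vertex is at most its number of occurrences in the two lists
$$0,\dots,s-1\qquad\text{and}\qquad w,\dots,s+w'-1.$$
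Here $s\ge0$ and $s+w'\ge w$. Unused occurrences are called *ends*. The *inputs* are $0,\dots,w-1$, and the *outputs* are $s,\dots,s+w'-1$. The length of an edge of a move is the difference of its vertices.

To follow one move by another, translate the second so that its inputs are the outputs of the first. The lists concatenate, so a *word* of moves, read from left to right, is again a move.

If $w=w'$, reduction modulo $s$ glues the $i$th output to the $i$th input. Call such a word *good* if it has exactly two ends and the glued graph has no cycle. Loops and double edges count as cycles.

**The queue.** Name the inputs $A,B,C,D$ in order. Each output is the tip of a path, possibly trivial, which we call a strand. Label the output by where its strand leads:

- a capital letter, if it leads to that input;
- a lower-case letter, if it leads to another output, which gets the same letter;
- $\bullet$, if it leads to neither.

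The *queue* is the string of these labels. We use the following moves. The first is named by the current width, so the move $3$ can be used only at width 3.

| Move | Widths | Shift | Edges | Effect on the queue |
|---|---|---|---|---|
| $w$ | $w\to w$ | 1 | $(0,w)$ | rotate the first entry to the back |
| $S$ | $w\to w+1$ | 0 | none | append $\bullet$ |
| $E$ | $w\to w-1$ | 1 | none | drop the first entry |
| $\subset$ | $w\to w+2$ | 0 | $(w,w+1)$ | append a new pair $nn$ |
| $\supset$ | $w\to w-2$ | 2 | $(0,1)$ | join and remove the first two entries |
| $\sigma$ | $3\to3$ | 2 | $(0,4),(1,3)$ | $XYZ\mapsto ZYX$ |
| $\tau$ | $2\to4$ | 1 | $(0,3),(2,4)$ | $XY\mapsto YnXn$ |
| $\tau'$ | $3\to4$ | 2 | $(0,4),(3,5)$ | $XYZ\mapsto ZnXn$, dropping $Y$ |

We also use a move $K_t$ from width $x+1$ to width $x$, for $0\le t<x$. It has shift $x+1$ and edges
$$(i,i+x)\quad(0\le i<x-t),\qquad (i,i+x+1)\quad(x-t\le i<x).$$
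Its lengths are $\{x^{x-t},(x+1)^t\}$. It joins and removes the first and last entries, then inserts $\bullet$ before the last $t$ remaining entries.

Each of $S,E,\tau',K_t$ has one end, and the other moves have none.

If one $n$ is dropped, its partner becomes $\bullet$. If one $n$ is joined to $X$, its partner becomes $X$. These moves create a cycle only by joining the two members of a pair. An input is *dead* if its label has been dropped or joined to $\bullet$.

**Lemma 1.**

(a) If a good word has lengths $L$, and $\max L\le(|L|+1)/2$, then $L$ is realizable.

(b) Inserting $w^w$ at a point of width $w$ in a good word gives a good word.

*Proof.* (a) The two lists have $2s$ entries, of which two are unused. So there are $s-1$ edges, and $s=v$. Each list contains every residue modulo $v$ once. The glued graph is therefore a tree on $\mathbb Z_v$ with maximum degree at most 2.

(b) The insertion merely lengthens each of the $w$ strands. ∎

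**Example.** The word ${\subset}\,3^3\,S\,4^2\,{\supset}\,E$ acts by
$$A\to Ann\to Ann\to Ann\bullet\to n{\bullet}An\to A\bullet\to\bullet.$$
It gives the path $6,5,2,1,4,0,3,7$ in $\mathbb Z_8$, which realizes $\{1^2,3^3,4^2\}$.

For every word below, the lengths and the two ends can be read off from its moves, so we only check for cycles. When the word starts at width 1, it suffices to reach the queue $\bullet$ without creating a cycle. We call this *finishing*.

**Lemma 2 (finishing).**

(a) The move $\supset$ finishes any arrangement of $A{\bullet}{\bullet}$ with $A$ not last, and any arrangement of $nn\bullet$ with $\bullet$ not last.

(b) One of ${\supset}E$ and $E{\supset}$ finishes any given arrangement of $mmnn$, or of $A{\bullet}nn$ with $A$ not last. We write $F$ for a successful choice.

*Proof.* Part (a) is immediate. In (b), two of the first three entries are joined and the other is dropped. We can include any prescribed one of the three in the join.

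If the last entry is $\bullet$, include $A$. Otherwise call the last entry $n$. Include $\bullet$ if it is present, and include the other $n$ if it is not. In each case no pair is joined to itself, and the last entry ends as $\bullet$. ∎

**Lemma 3 (steering).** For $c,k\ge1$, let $T(c,k)$ denote a choice of $3^c\sigma^k$ or $3^{c-1}\sigma\,3\,\sigma^{k-1}$. The choice can keep any one prescribed entry out of any one prescribed final position. For $k=1$, the result is a rotation of the reversed queue.

*Proof.* The words $3\sigma$ and $\sigma3$ send $XYZ$ to $XZY$ and $YXZ$. These are rotations of $ZYX$, and they differ in every position. ∎

When $p$ and $q$ are the multiplicities of $x$ and $x+1$, we write $(p,q)\equiv(p_0,q_0)$ for congruence modulo $x$ and $x+1$ respectively.

**Lemma 4 (reduction).** Let $R\cup\{x^p,(x+1)^q\}$ be admissible. Let $(p,q)\equiv(p_0,q_0)$, with all four numbers positive. Suppose that either $p_0\le x$ and $q_0\le x+1$, or $|R|+p_0+q_0=2x$. If $R\cup\{x^{p_0},(x+1)^{q_0}\}$ has a good word visiting widths $x$ and $x+1$, then the original multiset is realizable.

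*Proof.* By Lemma 1 it suffices to show that $p\ge p_0$ and $q\ge q_0$. This is clear under the first hypothesis, so assume the second.

If $p<p_0$, then $p=p_0-x$. Hence $x+1$ divides $v$, but there are at most $|R|+p=x-q_0<x$ non-multiples of $x+1$.

If $q<q_0$, then $q=q_0-x-1$. Hence $x$ divides $v$, but there are at most $|R|+q=x-1-p_0<x-1$ non-multiples of $x$.

Both contradict admissibility. ∎

## 3. Lengths $1,x,x+1$

Let $L=\{1^a,x^p,(x+1)^q\}$ be admissible, with $x\in\{2,3,4\}$ and $a,p,q\ge1$. We first try a sorted word. Where it fails, we apply Lemma 4.

### 3.1. The cases $x\le3$, $a\ge2$ and $x=4$, $a\ge3$

Start with the queue $A$ and use Lemma 2.

**Let $x=2$.** If $3\mid q$, take $1^{a-1}\,{\subset}\,3^q\,E\,2^p\,E$. The queue before the last move is $nn$. Otherwise take $1^{a-2}\,{\subset}\,E\,2^p\,S\,3^q\,{\supset}$. The queue before the last move is a nontrivial rotation of $nn\bullet$.

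**Let $x=3$.** The word
$$1^{a-2}\,{\subset}\,3^p\,S\,4^q\,F$$
works unless $A$ is last before $F$. This happens exactly when $(p,q)\equiv(4-r,r)$ with $1\le r\le3$. For these pairs take
$$1^{a-2}\,{\subset}\,S\,4\,K_{r-1}\,{\supset}.$$
Here $K_{r-1}$ turns $nn{\bullet}A$ into $A\bullet$ with another $\bullet$ inserted, so $A$ is not last.

**Let $x=4$.** The word
$$1^{a-3}\,{\subset}\,{\subset}\,5^q\,E\,4^p\,F$$
works unless $A$ is last before $F$. This happens exactly when $(p,q)\equiv(5-r,r)$ with $1\le r\le4$. For these pairs take
$$1^{a-3}\,{\subset}\,{\subset}\,5\,K_{r-1}\,F.$$
Here $K_{r-1}$ turns $mmnnA$ into $Ann$ with $\bullet$ inserted, so $A$ is not last.

### 3.2. The case $x=4$, $a=2$

Start with $AB$ and take
$${\subset}\,S\,5^q\,E\,4^p\,{\supset},$$
interchanging the first two moves if $q\equiv1,4\pmod5$. For $q\equiv0,1,2,3,4$, the queue before $4^p$ is respectively
$$Bnn\bullet,\qquad \bullet nnA,\qquad {\bullet}{\bullet}AB,\qquad {\bullet}AB\bullet,\qquad AB{\bullet}{\bullet}.$$

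Suppose $4^p$ puts neither $A$ third nor $B$ fourth. Then the final queue is $B\bullet$, $\bullet A$, ${\bullet}{\bullet}$, or $nn$ with both inputs dead. The word is therefore good.

The excluded classes are those of the five positive pairs with $p+q=6$. For these take

- ${\subset}\,S\,5\,K_{q-1}\,4\,{\supset}$ if $q\le3$, with final queue ${\bullet}{\bullet}$;
- ${\subset}\,S\,5^2\,K_{q-2}\,{\supset}$ if $q=4,5$, with final queue $\bullet A$.

### 3.3. The case $a=1$

Start at width $x$ and take
$$S\,(x+1)^q\,{\supset}\,S\,x^p.$$
No lower-case labels occur. Following strands backwards shows that there is a cycle exactly when some nonempty set of letters finally occupies its own set of starting positions.

The table gives the queue before $x^p$. In brackets are the residues of $p$ modulo $x$ that give a cycle.

| $q\bmod(x+1)$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $x=2$ | •• [none] | A• [0] | B• [1] | | |
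| $x=3$ | C•• [1] | •A• [1] | AB• [0] | BC• [2] | |
| $x=4$ | CD•• [2] | D•A• [1, 2] | •AB• [1] | ABC• [0, 2] | BCD• [1, 3] |

So the word fails on the classes of the positive pairs with $p+q=2x-1$, and, for $x=4$, on those of $(2,3)$ and $(1,4)$.

**The pairs with $p+q=2x-1$.** Here $v=2x+1$, so $x\equiv-(x+1)\pmod v$. One path will therefore serve for all these pairs:
$$0,\ x+1,\ 1,\ x+2,\ \dots,\ x-2,\ 2x-1,\ x-1,\ x,\ 2x.$$
Split each vertex $j\le x$ into an input $j$ and an output $j+v$, giving at most one of its edges to each copy. This produces a good move from width $x+1$ to itself. We have the following independent choices.

- The edge at $0$ has length $x+1$ if given to the input, and length $x$ if given to the output.
- For each $1\le j\le x-2$, the two edges at $j$ can both have length $x$, or both have length $x+1$.
- The edge $(x-1,x)$ has length 1 if given to two outputs or to two inputs. Its two neighbouring edges then both have length $x$, or both have length $x+1$, respectively.

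If $q$ is even, give the edge at $0$ to the output and make $q/2$ of the $x-1$ pairs long. Input $0$ is unused, so the move factors with $E$ first.

If $q$ is odd, give the edge at $0$ to the input and the 1-edge to the outputs. Make $(q-1)/2$ of the other $x-2$ pairs long. Since $2x$ is an endpoint of the path, the move factors with $E\,{\subset}$ last.

In both cases the word visits widths $x$ and $x+1$, as Lemma 4 requires.

**The two remaining pairs.** Start with $ABCD$.

- For $(2,3)$ take $E\,{\subset}\,K_3\,4$. The final queue is $CDB\bullet$.
- For $(1,4)$ take $J\,4\,S\,5\,E$. Here $J:4\to4$ has shift 4 and edges $(0,5),(1,6),(2,7),(3,4)$, so it sends $ABCD$ to $DABC$. The final queue is $CD{\bullet}A$.

Neither final queue gives a cycle.

With the two-length theorem, this proves Theorem 1 for subsets of $\{1,4,5\}$, $\{1,2,3\}$ and $\{1,3,4\}$.

## 4. The rest of $\{1,2,3,4\}$

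Let $L=\{1^a,2^b,3^c,4^d\}$ be admissible. By Section 3 and the two-length theorem, we may assume that $b,d\ge1$ and $a+c\ge1$. Thus the move $\sigma$ is available. In §§4.1–4.3 we assume $c\ge1$. Congruences for $d$ are modulo 4.

We use two observations about words that start with $ABC$ and have no cycle before gluing. Both follow by tracing the strands.

1. Suppose two inputs are dead and the final queue is an arrangement of $Xnn$, where $X$ is the third input. Then a cycle arises only if $X$ is in its starting position.
2. Suppose $A$ is dead and the final queue is a rotation of $BC\bullet$ or of $nn\bullet$. Then a cycle arises only if $\bullet$ is first.

### 4.1. The case $a\ge2$

Start with $A$ and take
$$1^{a-1}\,S\,2^{b-d}\,S\,T(c,d)\,{\supset}\qquad\text{if } b\ge d,$$
$$1^{a-2}\,{\subset}\,T(c,b)\,S\,4^{d-b}\,F\qquad\text{if } b<d.$$
Steer so that $A$ is not last before $\supset$ or $F$. Lemma 2 applies.

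### 4.2. The case $a=1$

Start with $ABC$ and take
$$E\,2^{b-1}\,{\subset}\,4^{d-1}\,E\,T(c,1).$$
If $d\equiv1,2$, the queue before $T$ is an arrangement of $Xnn$ and two inputs are dead. Steer and use observation 1.

If $d\equiv3,0$ and $b$ is even, the queue before $T$ is $\bullet CB$ or $CB\bullet$. Steer and use observation 2.

If $d\equiv3,0$ and $b$ is odd, take instead
$$E\,2^{b-1}\,{\subset}\,4^{d-3}\,K_2\,T(c-1,1),$$
where $T(0,1)$ means $\sigma$. The queue before $T$ is $\bullet CB$ or $\bullet nn$. If $c=1$, then $\sigma$ puts $\bullet$ last. Otherwise steer $\bullet$ away from the front. Observation 2 applies.

### 4.3. The case $a=0$

All words start with $ABC$.

**Suppose $b,c\ge2$.** Take

- $E\,2^{b-2}\,\tau\,4^{d-1}\,E\,T(c-1,1)$ if $d$ is odd;
- $E\,2^{b-3}\,\tau\,4^{d-2}\,E\,T(c-1,2)$ if $d$ is even and $b\ge3$;
- $\tau'\,4^{d-2}\,E\,T(c,1)$ if $d$ is even and $b=2$.

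In each word the exponent of 4 is even, so the queue before $T$ is $nXn$ and two inputs are dead. Steer and use observation 1.

**Suppose $b=1$.** Take $E\,\tau\,4^d\,E\,3^{c-1}$ for even $d$, and $\tau'\,4^{d-1}\,E\,3^c$ for odd $d$. For $d\equiv0,1,2,3$, the queue after the last $E$ is respectively $nBn$, $nAn$, $nCn$, $nCn$.

By observation 1, only the classes of the four positive pairs with $c+d=5$ fail. Apply Lemma 4 with the following good words.

| $(c,d)$ | Word | Final queue |
|---|---|---|
| $(4,1)$ | $E\,\tau\,4\,K_0$ | $BC\bullet$ |
| $(3,2)$ | $S\,4\,E\,3\,\sigma\,3^2$ | $\bullet CA$ |
| $(2,3)$ | $\tau'\,K_2\,3$ | $CA\bullet$ |
| $(1,4)$ | $M\,E$ | ${\bullet}{\bullet}B$ |

Here $M:3\to4$ has shift 6 and edges $(0,2),(1,5),(3,6),(3,7),(4,8),(5,9)$. It has one end and produces the queue $nn{\bullet}B$.

**Suppose $b\ge2$ and $c=1$.** The multiset $\{2^{b+d},3\}$ is admissible, so the two-length theorem realizes it. The path consists of two progressions of difference $\pm2$, joined by the 3-edge.

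Number the vertices of either progression $0,\dots,k$, going away from the 3-edge. For $0\le j<k$, put $i=k-j-1$ and reorder the vertices from $i$ onwards as
$$i,\ i+2,\ i+4,\ \dots,\ i+3,\ i+1,$$
going out on one parity and back on the other. This changes exactly $j$ lengths from 2 to 4. Using both progressions, we can change any number of lengths up to $b+d-2$, and in particular $d$ of them.

### 4.4. The case $c=0$

Here $a\ge1$.

**Suppose $b\ge2$.** Start at width 0 with $S\,1^{a-1}\,S\,2^{b-2}\,{\subset}\,4^d$. The queue is a rotation of ${\bullet}{\bullet}nn$. Return to width 0 by the move with shift 4 and edges $(0,2),(1,3)$. It joins each $n$ to a $\bullet$, so the word is good.

**Suppose $b=1$.** Start with $A$. Let $P:4\to1$ have shift 3 and the single edge $(0,2)$. It joins the first and third entries and drops the second. Take

- $1^{a-1}\,{\subset}\,S\,4^d\,P$ if $d\equiv0$;
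- $1^{a-1}\,S\,{\subset}\,4^d\,P$ if $d\equiv2,3$;
- $1^{a-2}\,S\,2\,{\subset}\,4^d\,F$ if $d\equiv1$.

In the last case $a\ge2$, since otherwise $4\mid v$ and only two lengths are not multiples of 4. The queue before $P$ is $Ann\bullet$, $nnA\bullet$ or $nA{\bullet}n$, and the queue before $F$ is $Ann\bullet$. Each word finishes.

This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Put $k=b+c$, so that $v=a+k+1$. We first realize $\{1^a,x^k\}$.

For $N\le v$, split $\{0,\dots,N-1\}$ into *columns* $C_0,\dots,C_{x-1}$ by residue modulo $x$. Each column is a path of $x$-edges, and together they have $N-x$ edges. We can *snake* through consecutive columns of equal height, going alternately up and down and linking them by 1-edges. We may prescribe either the end at which the snake starts or the end at which it stops.

- **If $x\nmid k-1$,** let $N=k+x-1\le v$, and let $r\in\{1,\dots,x-1\}$ be its residue modulo $x$. Snake through $C_0,\dots,C_{r-1}$, stopping at $N-1$. Walk by 1-edges to $v-1$ and take the $x$-edge to $x-1$. Then snake through $C_{x-1},\dots,C_r$.
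- **If $x\mid k-1$,** then $a=x-2$ would give $x\mid v$ and violate admissibility. So $N=k+x\le v$, and $N\equiv1\pmod x$. Walk by 1-edges from $v-1$ down to $N-1$, descend $C_0$ to $0$, and step to $1$. Then snake through $C_1,\dots,C_{x-1}$.

Both paths realize $\{1^a,x^k\}$, have at least $k-1$ edges inside columns, and end with a whole column.

Write $c=2h+\varepsilon$ with $\varepsilon\in\{0,1\}$. The hypothesis on $b$ gives $k\ge2x+3h+2\varepsilon$.

If $\varepsilon=1$, then $N>3x$, so the path ends with two equal steps $(y,y)$ in one column, where $y=\pm x$. Replace them by $(2y,-y)$. This visits the same vertices and changes one length from $x$ to $2x$.

Now cut the untouched column edges into consecutive triples, wasting at most two edges per column. The number of triples is at least
$$\frac{k-1-2\varepsilon-2x}{3}\ \ge\ h-\frac13,$$
and hence at least $h$. In $h$ of the triples, replace the steps $(y,y,y)$ by $(2y,-y,2y)$. Each replacement keeps the vertices and endpoints of the triple, and changes two lengths from $x$ to $2x$. The resulting path realizes $\{1^a,x^b,(2x)^c\}$. ∎
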